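# The subcritical contact process is differentially transcendental

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the contact process on $\mathbb Z$, started from one infected site. We prove that its susceptibility, its mean lifetime and its decay rate, seen as functions of the infection rate, satisfy no algebraic differential equation. In particular, they are not D-finite. The proof describes them in terms of signed paths, factors these paths into pieces that can be counted exactly, and isolates the contribution of each height. Finally, we derive a similar result for anisotropic directed percolation on the square lattice.

## 1. Introduction

The *contact process* on $\mathbb Z$ describes the evolution of a set $\xi_t\subset\mathbb Z$ of infected sites. Each infected site recovers at rate $1$ and infects each of its two neighbours at rate $\lambda$. Introduced by Harris [7], this process is a basic example of an interacting particle system with a phase transition [12], and a standard representative of the universality class of directed percolation [8]. Its critical value is $\lambda_c\simeq1.649$.

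Let $\xi_0=\{0\}$. The subcritical phase is described by the *susceptibility*, the *mean lifetime* and the *decay rate*:
$$
\chi=\int_0^\infty \mathbb E|\xi_t|\,dt,\qquad
T=\int_0^\infty \mathbb P(\xi_t\neq\emptyset)\,dt,\qquad
\Delta=-\lim_{t\to\infty}\frac1t\log \mathbb E|\xi_t| .
$$
They are finite and positive for $\lambda<\lambda_c$ [2]. Their expansions begin as follows:
$$
\chi=1+2\lambda+2\lambda^2+2\lambda^3+\tfrac43\lambda^4+\tfrac{14}9\lambda^5+\cdots,
$$
$$
T=1+\lambda+\tfrac23\lambda^2+\tfrac59\lambda^3+\cdots,\qquad
\Delta=1-2\lambda+4\lambda^2-16\lambda^3+\cdots.
$$
Long expansions of this kind have been used to estimate $\lambda_c$ and the critical exponents [4, 10]. However, no exact solution has been found, and it is an old question whether one exists (see [8]).

To make this question precise, one has to choose a class of functions. Two choices are customary:

- a series $F(\lambda)$ is *D-finite* if it satisfies a non-trivial linear differential equation with polynomial coefficients;
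- it is *D-algebraic* if $P(\lambda,F,F',\dots,F^{(r)})=0$ for some non-zero polynomial $P$ with complex coefficients.

The second class is much larger than the first. It contains elliptic functions, modular forms and Painlevé transcendents, and is closed under composition and inversion.

Guttmann and Enting [5, 6] proposed a numerical test of D-finiteness for lattice models. One gives different weights to the two lattice directions, expands in one weight, and watches the poles of the coefficients in the other. Rechnitzer turned this test into a proof for self-avoiding polygons [13] and directed bond animals [14], and Tu has recently followed a similar route for the three-dimensional Ising model [15]. This approach needs two variables, and does not decide the nature of a given one-variable specialization (see the conclusion of [14]). The contact process has a single parameter. We know of no earlier result on the nature of its series, even regarding D-finiteness.

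We answer the question for the three functions above. It costs nothing to allow a bias, and this will be useful for percolation.

**Theorem 1.** *Let $\alpha,\beta$ be non-negative integers, not both zero. Let each infected site infect its right neighbour at rate $\alpha\lambda$ and its left neighbour at rate $\beta\lambda$. Then $\chi$, $T$ and $\Delta$ are given, for small $\lambda$, by convergent power series, and none of these series is D-algebraic.*

The proof resembles the work of Bacher and Bousquet-Mélou on weakly directed self-avoiding walks [1], and adapts their factorization to treat the decay rate. Following Kesten [11], they factor bridges into irreducible ones. This gives a generating function of the form $1/(1-I)$, and a growth constant determined by $I=1$. They then count the building blocks height by height, and show that each height creates poles that no other height can cancel. This rules out D-finiteness.

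Our paths are sequences of finite subsets of $\mathbb Z$, and the height of a set is its cardinality. They are defined and factored in Section 2. We cannot count all paths of height $k$. However, those that spend as much time as possible at this height split into directed pieces and a flat piece, and we count them in Section 3. The role of the complex poles of [1] is then played by powers of a prime $p$ in the denominators of the coefficients. In Section 4, we prove that height $p$ (or $p+1$) creates such powers, that they do not cancel, and that no differential equation can account for them. Section 5 deals with directed percolation. Section 6 gathers a few comments and open questions, among which is the nature of the survival probability.

## 2. The contact process in terms of paths

Write $\sigma=\alpha+\beta$, $r_{j,j+1}=\alpha$ and $r_{j,j-1}=\beta$. Let $\mu(t)=\mathbb E|\xi_t|$. We use two standard facts [12]. First, $\mu$ is submultiplicative, so that the limit defining $\Delta$ exists. Second, comparison with a branching process gives
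$$
e^{-t}\le\mu(t)\le e^{(\sigma\lambda-1)t}. \tag{1}
$$

### 2.1. A weighted graph

The vertices of our graph are the finite non-empty subsets of $\mathbb Z$. The *height* of a vertex is its cardinality.

**Definition 2.** For each vertex $B$, each $j\in B$ and each neighbour $i=j\pm1$, two arcs leave $B$:

- if $i\notin B$, an *up* arc to $B\cup\{i\}$ and a *hop* to $(B\setminus\{j\})\cup\{i\}$, both of weight $r_{j,i}$;
- if $i\in B$, a *down* arc to $B\setminus\{j\}$ and a *loop* at $B$, both of weight $-r_{j,i}$.

Hops and loops are *flat* arcs. The total weight of the arcs from $B$ to $A$ is denoted by $V(B,A)$.

The same arcs can be listed according to their endpoint $A$. For each $i\in A$ and each $j=i\pm1$, there is an arc of weight $r_{j,i}$ coming from $(A\setminus\{i\})\cup\{j\}$, and an arc of weight $-r_{j,i}$ coming from $A\cup\{j\}$. Hence, at a vertex of height $h$, the absolute weights of the outgoing arcs sum to $2\sigma h$, and so do those of the incoming arcs.

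Unless otherwise stated, paths start at $\{0\}$. For a path $w$ with $n$ steps, we write $|w|=n$, we denote by $h_0=1,h_1,\dots,h_n$ its successive heights, and we let $V(w)$ be the product of the weights of its arcs. An *excursion* is a path that ends at height $1$.

The following expansion is a form of the classical perturbation expansion of the process [4, 10].

**Proposition 3.** *For $0\le\lambda<1/(2\sigma)$ and $s\ge0$,*
$$
\int_0^\infty e^{-st}\mu(t)\,dt=\sum_{w\ \mathrm{excursion}}\frac{\lambda^{|w|}\,V(w)}{(s+h_0)\cdots(s+h_{|w|})}. \tag{2}
$$
*In particular, $\chi$ is obtained by setting $s=0$. Moreover,*
$$
T=\sum_{w\ \mathrm{path}}(-1)^{h_{|w|}-1}\,\frac{\lambda^{|w|}\,V(w)}{h_0\cdots h_{|w|}}. \tag{3}
$$
*Both sums converge absolutely.*

*Proof.* Let $f_A(\xi)$ be the indicator of $A\subset\xi$. Applied to $f_A$, the generator of the process gives
$$
-|A|f_A+\lambda\sum_{i\in A}\ \sum_{j=i\pm1}r_{j,i}\bigl(f_{(A\setminus\{i\})\cup\{j\}}-f_{A\cup\{j\}}\bigr)
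=-|A|f_A+\lambda\sum_BV(B,A)f_B .
$$
Hence the numbers $g(A)=\int_0^\infty e^{-st}\,\mathbb P(A\subset\xi_t)\,dt$ satisfy
$$
(s+|A|)\,g(A)=\mathbf 1_{A=\{0\}}+\lambda\sum_Bg(B)V(B,A). \tag{4}
$$
By (1), the function $g$ is bounded. By the bound on incoming arcs, the operator that sends $g$ to $A\mapsto\lambda\sum_Bg(B)V(B,A)/(s+|A|)$ has norm at most $2\sigma\lambda<1$ on bounded functions. We may therefore iterate (4), and we obtain
$$
g(A)=\sum_{w\text{ ending at }A}\frac{\lambda^{|w|}\,V(w)}{(s+h_0)\cdots(s+h_{|w|})}.
$$
By the bound on outgoing arcs, the absolute values of the terms indexed by all $n$-step paths sum to at most $(2\sigma\lambda)^n$. In particular, $\sum_Ag(A)$ is finite.

Summing over singletons $A$ gives (2). For (3), set $s=0$ and apply Fubini's theorem to the identity $\mathbf 1_{\xi\ne\emptyset}=\sum_{A\ne\emptyset}(-1)^{|A|-1}f_A(\xi)$, valid for every finite set $\xi$. ∎

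### 2.2. Irreducible excursions

A non-empty excursion is *irreducible* if it is at height $1$ only at its two ends. By cutting an excursion at its visits to height $1$, one writes it in a unique way as a sequence of translated irreducible excursions. Define
$$
I(z,\lambda)=\sum_{w\ \mathrm{irreducible}}\lambda^{|w|}\,V(w)\prod_{0<\ell<|w|}\frac1{z+h_\ell-1}. \tag{5}
$$
The irreducible excursions of length $1$ are the two hops, so that $I=\sigma\lambda+O(\lambda^2)$.

**Proposition 4.** *For $\lambda$ small enough, $\Delta=1-u(\lambda)$, where $u=\sigma\lambda+O(\lambda^2)$ is a convergent power series satisfying*
$$
u=I(u,\lambda). \tag{6}
$$

*Proof.* Assume $\operatorname{Re}z>-1/2$ and $|\lambda|<1/(32\sigma)$. For $h\ge2$, we have $|z+h-1|\ge h/4$. The excursions of length $n$ thus contribute to (5) at most $2\sigma|\lambda|(8\sigma|\lambda|)^{n-1}$ in absolute value. Hence $I$ is analytic in this domain, and bounded by $1/12$.

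By Rouché's theorem on the circle $|z|=1/4$, the function $z-I(z,\lambda)$ has exactly one zero $u(\lambda)$ in the half-plane $\operatorname{Re}z>-1/2$. This zero is simple, and hence analytic in $\lambda$.

Now let $\lambda\ge0$. For real $z\ge1$, combining (2) with the factorization of excursions gives
$$
\int_0^\infty e^{-(z-1)t}\mu(t)\,dt=\sum_{j\ge0}\frac{I(z,\lambda)^j}{z^{j+1}}=\frac1{z-I(z,\lambda)} .
$$
The abscissa of convergence of the left-hand side is $1-\Delta$, which lies in $[0,1)$ by (1). The Laplace transform of a non-negative function is singular at the real point of its line of convergence [16, Ch. II, §5]. The only singularity of the right-hand side in the half-plane is $u(\lambda)$. Thus $1-\Delta=u(\lambda)$. ∎

## 3. Paths that linger at a given height

The *components* of a set $B$ are its maximal intervals. Let $\kappa(B)$ be their number. In each component, the rightmost site can hop to the right and the leftmost site to the left. So the hops that leave $B$ have total weight $\sigma\kappa(B)$. If $|B|=k$, the loops at $B$ have total weight $-\sigma k+\sigma\kappa(B)$.

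Consequently, the matrix of flat arcs at height $k$ is $K-\sigma k$, where
$$
K(B,B)=\sigma\kappa(B),
$$
and $K(B,A)$ is the weight of the hop from $B$ to $A$ when $A\ne B$ (zero if there is no such hop). The point of this decomposition is that $K$ has non-negative entries, while the negative term $-\sigma k$ vanishes modulo $k$.

Write $[k]=\{1,\dots,k\}$. For a matrix $R$ indexed by sets of height $k$, denote
$$
\langle R\rangle_k^{\rm all}=\sum_BR([k],B),\qquad
\langle R\rangle_k^{\rm int}=\sum_{B\ \mathrm{interval}}R([k],B).
$$

**Lemma 5.** *Let $k\ge2$ and $m\ge0$.*

*(i) A path of length $k-1+m$ visits height $k$ at most $m+1$ times. The paths that reach this bound consist of $k-1$ up steps followed by $m$ flat steps. Their total weight is*
$$
\sigma^{k-1}\,\langle(K-\sigma k)^m\rangle_k^{\rm all}.
$$

*(ii) An excursion of length $2k-2+m$ visits height $k$ at most $m+1$ times. The excursions that reach this bound consist of $k-1$ up steps, $m$ flat steps and $k-1$ down steps, in this order. They are irreducible, and their total weight is*
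$$
(-\sigma^2)^{k-1}\,\langle(K-\sigma k)^m\rangle_k^{\rm int}.
$$

*Proof.* A step changes the height by at most $1$. Hence it takes $k-1$ steps to go from height $1$ to height $k$, and as many to come back. This gives the two bounds, and the description of the paths that reach them. We now count the three factors separately.

- The up arcs that leave an interval lead to intervals, and have total weight $\sigma$. So the ascending factor has total weight $\sigma^{k-1}$, and ends at a translate of $[k]$.
- The flat factor is counted by the matrix $(K-\sigma k)^m$, which is invariant under translation.
- A down step removes a site that has a neighbour in the set, and thus never decreases the number of components. So a sequence of down steps that ends at a singleton only visits intervals. From an interval of height at least $2$, one may remove the left end, with weight $-\alpha$, or the right end, with weight $-\beta$. The descending factor thus has total weight $(-\sigma)^{k-1}$ if it starts from an interval, and does not exist otherwise.

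Multiplying these contributions gives the lemma. ∎

The following three integers will govern $T$, $\chi$ and $\Delta$, respectively:
$$
a_m(k)=\langle K^m\rangle_k^{\rm all},\qquad
b_m(k)=\langle K^m\rangle_k^{\rm int},\qquad
c_m(k)=\langle(K-2\sigma)^m\rangle_k^{\rm int}.
$$
We need to know that they are non-zero, and bounded independently of $k$.

**Lemma 6.** *Let $m$ be even and $k>m$. Then $a_m(k)$, $b_m(k)$ and $c_m(k)$ lie in the interval $[\sigma^m,\ (2\sigma)^m\,m!]$.*

*Proof.* In each of the matrices $K$ and $K-2\sigma$, the absolute values of the entries of row $B$ sum to at most $2\sigma\kappa(B)$. A hop removes an endpoint of a component and adds one site, so that it increases $\kappa$ by at most $1$. Hence a set reached from $[k]$ in $\ell$ flat steps has at most $\ell+1$ components. The upper bound follows.

The entries of $K$ are non-negative, and $K([k],[k])=\sigma$. This gives the lower bound for $a_m(k)$ and $b_m(k)$.

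Let us finally consider $c_m(k)$. A hop changes the sum of the elements of a set by $\pm1$, while for two distinct intervals of height $k$ these sums differ by at least $k$. As $m<k$, the only interval that contributes to $c_m(k)$ is $[k]$ itself. Moreover, each contributing path has as many left hops as right hops.

We may therefore give the weight $\sqrt{\alpha\beta}$ to all hops, leaving the diagonal entries unchanged, without altering $c_m(k)$. The matrix $K-2\sigma$ then becomes a bounded self-adjoint operator on square-summable functions of sets of height $k$. Its spectral measure at the vertex $[k]$ is a probability measure with mean $\sigma-2\sigma=-\sigma$ and $m$th moment $c_m(k)$. Since $m$ is even, Jensen's inequality gives $c_m(k)\ge\sigma^m$. ∎

## 4. The three series

Denote by $T_n$, $\chi_n$ and $\Delta_n$ the coefficients of $\lambda^n$ in our series. They are rational numbers. For a prime $p$, let $v_p$ be the $p$-adic valuation. A rational number $x$ is *$p$-integral* if $v_p(x)\ge0$, and a series is $p$-integral if all its coefficients are. A congruence modulo $p$ includes the assertion that both sides are $p$-integral.

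### 4.1. Denominators

**Proposition 7.** *Let $p$ be an odd prime that does not divide $\sigma$. The coefficient $T_n$ is $p$-integral for $n<p-1$, the coefficient $\chi_n$ for $n<2p-2$, and the coefficient $\Delta_n$ for $n<2p$. Moreover, for $0\le m<p$, the following congruences hold modulo $p$:*
$$
p^{m+1}\,T_{p-1+m}\equiv-a_m(p), \tag{7}
$$
$$
p^{m+1}\,\chi_{2p-2+m}\equiv b_m(p), \tag{8}
$$
$$
p^{m+1}\,\Delta_{2p+m}\equiv\sigma^2\,c_m(p+1). \tag{9}
$$

For instance, when $\alpha=\beta=1$, $p=3$ and $m=1$, we have $9T_3=5\equiv-4=-a_1(3)$ and $9\chi_5=14\equiv2=b_1(3)$.

*Proof.* **The mean lifetime.** We use (3). A path of length less than $p-1$ stays below height $p$, and its contribution is $p$-integral.

A path of length $p-1+m$ stays below height $2p$. The valuation of $h_0\cdots h_{|w|}$ is thus the number of its visits to height $p$. By Lemma 5(i), this number is at most $m+1$. After multiplication by $p^{m+1}$, only the paths that reach this bound survive modulo $p$. For them, the product of the heights is $(p-1)!\,p^{m+1}$, and the sign in (3) is $+1$. Hence
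$$
p^{m+1}\,T_{p-1+m}\equiv\frac{\sigma^{p-1}}{(p-1)!}\,\langle(K-\sigma p)^m\rangle_p^{\rm all}.
$$
The theorems of Fermat and Wilson now give (7).

**The susceptibility.** We use (2) at $s=0$. An excursion of length less than $2p-2$ stays below height $p$, and one of length $2p-2+m$ stays below height $2p$. The above argument, with Lemma 5(ii), gives
$$
p^{m+1}\,\chi_{2p-2+m}\equiv\frac{(-\sigma^2)^{p-1}}{(p-1)!^2}\,\langle(K-\sigma p)^m\rangle_p^{\rm int}\equiv b_m(p).
$$

**The decay rate.** In view of (5), the critical height is now $p+1$. Let $N=2p$. Write $I=I_-+I_+$, where $I_-$ counts the irreducible excursions that stay below height $p+1$. As a power series in $z$ and $\lambda$, the series $I_-$ is $p$-integral and divisible by $\lambda$, while $I_+$ is divisible by $\lambda^N$. It follows from (6), by induction on $n$, that the coefficient of $\lambda^n$ in $u$ is $p$-integral for $n<N$.

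Write $u=u_-+u_+$, where $u_-$ collects the terms of degree less than $N$. Expanding (6) around $u_-$ gives
$$
(1-D)\,u_+=E+I_+(u_-,\lambda)+O(\lambda^{2N}), \tag{10}
$$
with $D=\partial_zI_-(u_-,\lambda)$ and $E=I_-(u_-,\lambda)-u_-$. The series $D$ and $E$ are $p$-integral. Moreover, $D$ has no constant term, and $E$ is divisible by $\lambda^N$, like all other terms of (10).

For a series $F=\sum_{m\ge0}f_{N+m}\lambda^{N+m}$, define
$$
F^\sharp(X)=p\,(pX)^{-N}F(pX)=\sum_{m\ge0}p^{m+1}f_{N+m}X^m .
$$
In the rest of the proof, series in $X$ are truncated modulo $X^p$. We have $E^\sharp\equiv0$ and $D(pX)\equiv0$ modulo $p$. So (10) shows that $u_+^\sharp\equiv I_+(u_-,\lambda)^\sharp$, provided the latter series is $p$-integral.

Let us evaluate it. An excursion $w$ of length $N+m$ counted by $I_+$, with $m<p$, contributes
$$
p^{m+1}X^m\,V(w)\prod_{0<\ell<|w|}\frac1{h_\ell-1+u_-(pX)} .
$$
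All its intermediate heights satisfy $1\le h_\ell-1<2p$. Since $u_-=\sigma\lambda+O(\lambda^2)$ is $p$-integral, we have modulo $p$:
$$
\frac1{h-1+u_-(pX)}\equiv\frac1{h-1}\quad\text{if }p\nmid h-1,
\qquad\qquad
\frac p{p+u_-(pX)}\equiv\frac1{1+\sigma X}.
$$
By Lemma 5(ii), applied with $k=p+1$, each contribution is $p$-integral, and it vanishes modulo $p$ unless $w$ visits height $p+1$ exactly $m+1$ times. The same lemma gives the total weight of these excursions, so that
$$
u_+^\sharp\equiv\frac{(-\sigma^2)^p}{(p-1)!^2}\sum_{m\ge0}\frac{X^m}{(1+\sigma X)^{m+1}}\,\bigl\langle(K-\sigma(p+1))^m\bigr\rangle_{p+1}^{\rm int}.
$$
The prefactor is congruent to $-\sigma^2$, and $K-\sigma(p+1)\equiv K-\sigma$. Finally,
$$
\sum_{m\ge0}\frac{X^m(K-\sigma)^m}{(1+\sigma X)^{m+1}}=\bigl(1-X(K-2\sigma)\bigr)^{-1}.
$$
Hence $u_+^\sharp\equiv-\sigma^2\sum_mc_m(p+1)X^m$. As $\Delta=1-u$, this is (9). ∎

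### 4.2. Nature of the series

The coefficients of a D-algebraic series may well have infinitely many primes in their denominators, as shown by $\log(1-\lambda)$. What we shall exploit is that the power of $p$ keeps growing along consecutive coefficients. The proof of the next criterion relies on a linearization that goes back to Hurwitz [9].

**Proposition 8.** *Let $F=\sum_nf_n\lambda^n$ have rational coefficients, and let $d\ge1$ and $e$ be integers. Assume that infinitely many integers $M\ge0$ have the following property: for infinitely many primes $p$, writing $N=dp+e$,*

- *$v_p(f_n)\ge0$ for $n<N$,*
- *$v_p(f_{N+m})\ge-M$ for $0\le m<M$,*
- *$v_p(f_{N+M})=-M-1$.*

*Then $F$ is not D-algebraic.*

*Proof.* Assume that it is, and let $\vartheta=\lambda\,d/d\lambda$. There exists a non-zero polynomial $P(\lambda,Y_0,\dots,Y_r)$ such that
$$
P[F]:=P(\lambda,F,\vartheta F,\dots,\vartheta^rF)=0 .
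$$
Since $F$ has rational coefficients, we may take $P$ with integer coefficients: decompose its coefficients in a basis of their span over $\mathbb Q$, keep one non-zero component, and clear denominators. Choose such a $P$ of minimal total degree in the $Y_i$'s, and let $P_i=\partial P/\partial Y_i$. By minimality, the series $P_i[F]$ are not all zero. Let $\lambda^\nu$ be the smallest power of $\lambda$ that occurs in one of them. Then
$$
Q(n):=\sum_{i=0}^rn^i\,[\lambda^\nu]P_i[F]
$$
is a non-zero polynomial in $n$, with rational coefficients.

Take $M$ and $p$ as in the statement, with $p$ so large that $N>M+\nu$. Write $F=F_-+F_+$, where $F_-$ collects the terms of degree less than $N$. By Taylor's formula,
$$
0=P[F_-]+\sum_{i=0}^rP_i[F_-]\ \vartheta^iF_++O(\lambda^{2N}).
$$
The series $P[F_-]$ and $P_i[F_-]$ are $p$-integral, and $P_i[F_-]$ agrees with $P_i[F]$ modulo $\lambda^N$. In particular, $Q$ has $p$-integral coefficients.

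Let us extract the coefficient of $\lambda^{N+M+\nu}$. We find that $Q(N+M)f_{N+M}$ is a linear combination of $1,f_N,\dots,f_{N+M-1}$ with $p$-integral coefficients. Its valuation is thus at least $-M$. Since $f_{N+M}$ has valuation $-M-1$, we obtain
$$
Q(e+M)\equiv Q(N+M)\equiv0\pmod p .
$$
This holds for infinitely many primes $p$, so that $Q(e+M)=0$. This in turn holds for infinitely many $M$, which contradicts $Q\ne0$. ∎

*Proof of Theorem 1.* Convergence was established in Propositions 3 and 4. Let $M$ be even, and let $p$ be a prime larger than $2$, $\sigma$, $M$ and $(2\sigma)^MM!$. By Lemma 6, the numbers $a_M(p)$, $b_M(p)$ and $c_M(p+1)$ are positive integers smaller than $p$. Hence the right-hand sides of (7), (8) and (9) are non-zero modulo $p$ when $m=M$.

Proposition 7 thus shows that $T$, $\chi$ and $\Delta$ satisfy the assumptions of Proposition 8, with $(d,e)$ equal to $(1,-1)$, $(2,-2)$ and $(2,0)$, respectively. ∎

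## 5. Directed percolation

We now consider directed bond percolation on $\mathbb N^2$. East bonds are open with probability $x$ and North bonds with probability $y$, independently. Let $S(x,y)\in\mathbb Z[[x,y]]$ be the low-density expansion of the mean number of sites that can be reached from the origin. This is a two-variable series of the type considered by Guttmann and Enting.

**Theorem 9.** *There is no non-zero polynomial $P$ with complex coefficients such that*
$$
P(x,y,S,\partial_yS,\dots,\partial_y^rS)=0 .
$$
*The same holds for derivatives with respect to $x$. In particular, $S$ is not D-finite.*

The contact process is well known to be a continuous-time limit of directed percolation. We need an algebraic version of this fact.

**Lemma 10.** *The coefficients of $S$, seen as a series in $y$, are rational functions of $x$. Consider*
$$
\widetilde S=\varepsilon\,S(1-\varepsilon,\varepsilon\lambda)\in\mathbb Q(\varepsilon)[[\lambda]].
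$$
*The coefficients of $\widetilde S$ have no pole at $\varepsilon=0$. At this point, $\widetilde S$ specializes to the series $\chi$ associated with $(\alpha,\beta)=(1,0)$.*

*Proof.* Let $\zeta_n$ be the set of integers $j$ such that the site $(n-j,j)$ is reached. For a finite non-empty set $A$, let $G(A)=\sum_n\mathbb P(A\subset\zeta_n)$. This is zero unless $A\subset\mathbb N$. By inclusion-exclusion on open paths, each monomial of the polynomial $\mathbb P(A\subset\zeta_n)$ has total degree at least $n$, and is divisible by $y^{\max A}$. So $G(A)$ is a well-defined series, and
$$
S=\sum_{j\ge0}G(\{j\}),\qquad G(\{j\})=O(y^j). \tag{11}
$$

Let $\eta_i$ be the indicator of $i\in\zeta_n$. Given $\zeta_n$, the events $i\in\zeta_{n+1}$ are independent, and
$$
\mathbb P(A\subset\zeta_{n+1}\mid\zeta_n)=\prod_{i\in A}\bigl(x\eta_i+y\,\eta_{i-1}(1-x\eta_i)\bigr).
$$
Expand this product using $\eta_i^2=\eta_i$, take expectations, and sum over $n$. This gives
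$$
(1-x^{|A|})\,G(A)=\mathbf 1_{A=\{0\}}+\sum_{\ell\ge1}y^\ell\sum_BG(B)\,V_\ell(B,A;x),
$$
where the sums are finite and the $V_\ell$ are polynomials in $x$. By induction on the power of $y$, the coefficients of $G(A)$ are rational in $x$.

At $x=1$, the coefficient of $y$ in the above product is
$$
\sum_{i\in A}\bigl(f_{(A\setminus\{i\})\cup\{i-1\}}-f_{A\cup\{i-1\}}\bigr)(\zeta_n).
$$
Thus $V_1(B,A;1)$ is the weight $V(B,A)$ of Definition 2, for $(\alpha,\beta)=(1,0)$.

Now set $x=1-\varepsilon$, $y=\varepsilon\lambda$ and $\widetilde G=\varepsilon G$. We obtain
$$
\frac{1-(1-\varepsilon)^{|A|}}{\varepsilon}\,\widetilde G(A)=\mathbf 1_{A=\{0\}}+\sum_{\ell\ge1}\varepsilon^{\ell-1}\lambda^\ell\sum_B\widetilde G(B)\,V_\ell(B,A;1-\varepsilon).
$$
By induction on the power of $\lambda$, the coefficients of $\widetilde G(A)$ are regular at $\varepsilon=0$. At this point, the system becomes (4) with $s=0$, which has a unique solution in formal power series. We conclude using (11). ∎

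*Proof of Theorem 9.* Assume that $P$ exists. Under the above change of variables, $\partial_y^iS$ becomes $\varepsilon^{-i-1}\partial_\lambda^i\widetilde S$. Hence the non-zero Laurent polynomial in $\varepsilon$
$$
P(1-\varepsilon,\ \varepsilon\lambda,\ \varepsilon^{-1}Y_0,\dots,\varepsilon^{-r-1}Y_r)
$$
vanishes when $Y_i=\partial_\lambda^i\widetilde S$. Divide it by the lowest power of $\varepsilon$ that it contains, and set $\varepsilon=0$. By Lemma 10, this gives a non-trivial algebraic differential equation for $\chi$, which contradicts Theorem 1. The statement about $x$ follows from the symmetry of $S$. ∎

## 6. Final comments

### 6.1. Parametric solutions

Some solvable models are expressed in terms of an auxiliary variable $q$, through infinite products or Lambert series that need not be D-algebraic. Proposition 7 also excludes such solutions when they have integer coefficients. Indeed, assume that $\lambda=\varphi(q)$ and $\chi=\psi(q)$, where $\varphi,\psi\in\mathbb Z[[q]]$, $\varphi(0)=0$ and $\varphi'(0)\ne0$. Then only the prime factors of $\varphi'(0)$ can occur in the denominators of the numbers $\chi_n$. But $b_0(p)=1$, so that by (8), every odd prime that does not divide $\sigma$ occurs. The same argument applies to $T$ and $\Delta$.

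### 6.2. What is left open

Our results deal with the subcritical phase. The survival probability is naturally expanded in powers of $1/\lambda$. The denominators then involve the number of components of a set rather than its cardinality, and we have no counterpart of Lemma 5.

On $\mathbb Z^d$ with $d\ge2$, Section 2 carries over. However, the ascending factor may then end at any lattice animal, and we do not know how to show that the resulting sum is non-zero modulo $p$.

Finally, Theorem 9 does not determine the nature of the isotropic series $S(x,x)$. Its coefficients are integers, so that Proposition 8 cannot apply to it.
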